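\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\D}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\labelenumi}{{\rm \alph{enumi})}}

\begin{document}
\title{Braid groups and morphisms of degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brav and Thomas that the twists along an
ADE configuration of $2$-spherical objects generate a faithful braid group action.
The point is that a positive braid can begin with a given generator exactly when
one Hom space, always in degree zero, vanishes. The proof uses neither normal forms
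nor the analysis of maximal degrees found in earlier arguments.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Under mirror symmetry, the Dehn twist in a Lagrangian sphere should correspond to
an autoequivalence of a derived category of coherent sheaves. This led Seidel and
Thomas \cite{st} to spherical twists. The basic example is the minimal resolution
of a Kleinian singularity. Its exceptional curves give $2$-spherical objects $S_i$
indexed by the nodes of an ADE diagram, and the twists along them define an action
$\alpha\mapsto t_\alpha$ of the braid group of that diagram. Seidel and Thomas,
relying on Khovanov--Seidel \cite{ks}, proved that such actions are faithful in
type A. Brav and Thomas \cite{bt} proved it for every ADE configuration of
$2$-spherical objects, and so completed Bridgeland's description \cite{klein} of
the corresponding spaces of stability conditions.

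Put $\cS=\bigoplus_i S_i$. The method of \cite{bt} is to read the Garside normal
form of a positive braid $\alpha$ from the morphisms $\cS\to t_\alpha\cS$ of
maximal degree. Hirano and Wemyss \cite{hw} shortened this argument for Kleinian
singularities by using tilting theory. Garside theory also underlies the work of
Jensen \cite{jensen} on Soergel bimodules and of Licata and Queffelec \cite{lq} on
zigzag algebras, while Qiu and Woolf \cite{qw} proceed through stability
conditions. The test by extreme degrees has recently been adapted to the study of
general Artin groups \cite{openai}.

The simplest earlier proof known to us is the two-dimensional case of the argument
of Nordskova and Volkov \cite[Sections 3--4]{nv}. It dispenses with normal forms
but keeps the maximal degree, which changes with the braid. One therefore has to
control how this degree moves under a twist, carry non-vanishing in that degree
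across a twist in both directions, and treat the identity braid separately. The
outcome is a sufficient condition for a generator to be a left factor of $\alpha$.

Our purpose is to show that all of these steps can be dropped if one works in
degree zero. For every positive braid $\alpha$ and every generator $\sigma_j$,
\begin{equation}\label{criterion}
\sigma_j \text{ is a left factor of } \alpha
\quad\Longleftrightarrow\quad \Hom(S_j,t_\alpha\cS)=0 .
\end{equation}
This follows from one exact sequence and an induction of a few lines. Since it is
an equivalence, faithfulness (Theorem \ref{faithful}) follows at once by writing a
braid as a fraction in lowest terms. We obtain the theorem in the full generality
of \cite{bt}. We do not treat the spherical objects of other dimensions considered
in \cite{nv}.

Several ideas are borrowed. Passing to positive braids and recovering their first
letters from Hom spaces is the strategy of \cite{bt}. The pattern of our induction,
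which removes one or two letters and appeals to a braid relation, is that of
\cite[Section 4]{nv}; compare also H\'ee's treatment \cite{hee} of the
Lawrence--Krammer--Paris representation. The principle that positive braids
preserve one half of a $t$-structure, of which Lemma \ref{zero} a) is an instance,
goes back to Bezrukavnikov \cite{bez}. For zigzag algebras, Licata and Queffelec
\cite{lq} showed, using ping-pong on Garside factors, that this property
characterizes positive braids, and (\ref{criterion}) is a close relative of their
result (see Remark \ref{membership}). Our contribution is the observation that
(\ref{criterion}) can be proved directly, and that it then replaces the whole study
of maximal degrees.

The paper is arranged as follows. Section 2 contains the one fact about braid
groups that we need. Section 3 recalls spherical twists and proves
(\ref{criterion}) and Theorem \ref{faithful}. Section 4 records the consequence for
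stability conditions. Beyond the existence of the action, the proof quotes only two
textbook facts about Weyl groups.

\section{{\bf Background on positive braids}}

Fix a Dynkin diagram $\Gamma$ of type ADE.

\medskip
\noindent{\bf Braids and left factors}

\begin{definition}
The braid group $B$ has one generator $\sigma_i$ for each node $i\in\Gamma$. The
relations are $\sigma_i\sigma_j\sigma_i=\sigma_j\sigma_i\sigma_j$ for adjacent
nodes and $\sigma_i\sigma_j=\sigma_j\sigma_i$ for non-adjacent nodes. The submonoid
of $B$ generated by the $\sigma_i$ is denoted by $B^+$, and its elements are called
positive. We call $\sigma_j$ a left factor of $\alpha\in B^+$ if
$\alpha\in\sigma_jB^+$.
\end{definition}

Let $\ell\colon B\to\mathbb{Z}$ be the homomorphism with $\ell(\sigma_i)=1$ for all
$i$. On $B^+$ it counts the letters of any positive word. In particular, $1$ is the
only positive braid having no generator as a left factor.

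\medskip
\noindent{\bf Fractions}
\medskip

The Weyl group $W$ is the quotient of $B$ by the relations $\sigma_i^2=1$. Write
$s_i$ for the image of $\sigma_i$, and $|w|$ for the length of a reduced (that is,
shortest) word for $w\in W$. We use the following two facts
\cite[Sections 2.3 and 3.3]{bb}.
\begin{itemize}
\item Any two reduced words for $w$ are connected by braid relations. Hence
replacing each $s_i$ by $\sigma_i$ in a reduced word gives a well-defined element
$\tilde w\in B^+$.
\item There is an involution $w_0\in W$ with $|w_0w|=|ww_0|=|w_0|-|w|$ for all
$w\in W$.
\end{itemize}

The next lemma is classical \cite{bs,deligne}. We include the usual proof.

\begin{lemma}\label{fraction}
Every element of $B$ has the form $\alpha^{-1}\beta$ with $\alpha,\beta\in B^+$.
\end{lemma}

\begin{proof}
Let $\Delta=\tilde w_0$ and fix $i$. The element $w_0s_iw_0$ has length one, so it
is some $s_j$. Then $u=w_0s_i=s_jw_0$ has length $|w_0|-1$, and so
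$\Delta=\tilde u\sigma_i=\sigma_j\tilde u$. This gives
\[
\sigma_i^{-1}=\Delta^{-1}\tilde u,
\qquad
\sigma_i\Delta^{-1}=\tilde u^{-1}=\Delta^{-1}\sigma_j .
\]
In any word, use the first identity to remove the inverse generators and the second
to move each $\Delta^{-1}$ to the left. The result is $\Delta^{-m}\beta$ with
$m\geq0$ and $\beta\in B^+$.
\end{proof}

\section{{\bf Spherical twists and faithfulness}}

As in \cite{bt}, let $\D$ be an enhanced triangulated category, linear over an
arbitrary field $\kk$. We use the notation $[X,Y]=\Hom_\D(X,Y)$,
$[X,Y]_d=[X,Y[d]]$ and $[X,Y]_*=\bigoplus_d[X,Y]_d$.

\begin{definition}
An object $S\in\D$ is $2$-spherical if
\begin{enumerate}
\item $[S,S]_d\simeq\kk$ for $d=0,2$, and $[S,S]_d=0$ for all other $d$;
\item for every $Y\in\D$, the space $[Y,S]_*$ is finite dimensional and composition
$[S,Y]\otimes[Y,S]_2\to[S,S]_2$ is a perfect pairing.
\end{enumerate}
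A $\Gamma$-configuration is a family $(S_i)_{i\in\Gamma}$ of $2$-spherical objects
such that, for $i\neq j$, we have $[S_i,S_j]_d\simeq\kk$ if $d=1$ and $i,j$ are
adjacent, and $[S_i,S_j]_d=0$ in all other cases.
\end{definition}

Fix a $\Gamma$-configuration and put $\cS=\bigoplus_iS_i$. The twist $t_i$ along
$S_i$ is the cone of evaluation, so that each $Y\in\D$ lies in a triangle
\begin{equation}\label{triangle}
\bigoplus_e\,[S_i,Y]_e\otimes S_i[-e]\longrightarrow Y\longrightarrow t_iY .
\end{equation}
By Seidel--Thomas \cite[Section 2]{st}, the $t_i$ are exact autoequivalences and
satisfy the defining relations of $B$ up to isomorphism. Thus $\sigma_i\mapsto t_i$
defines a homomorphism
\[
\rho\colon B\to\Aut(\D),\qquad \alpha\mapsto t_\alpha,
\]
to the group of autoequivalences up to isomorphism.

We need two well-known computations, whose proofs we recall.

\begin{lemma}\label{twists}\leavevmode
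\begin{enumerate}
\item $t_iS_i\simeq S_i[-1]$.
\item $t_it_jS_i\simeq S_j$ whenever $i$ and $j$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
a) The evaluation $S_i\oplus S_i[-2]\to S_i$ is the identity on the first summand,
so its cone is $S_i[-1]$.

b) Apply $t_i^{-1}$ to the triangle $S_i[-1]\to S_j\to t_iS_j$ and rotate. By a),
this exhibits $t_i^{-1}S_j$ as the cone of a map $S_j[-1]\to S_i$. The map is
non-zero because $t_i^{-1}S_j$ is indecomposable. By (\ref{triangle}), $t_jS_i$ is
also the cone of a non-zero map $S_j[-1]\to S_i$. Since $[S_j,S_i]_1\simeq\kk$, the
two maps are proportional, and $t_jS_i\simeq t_i^{-1}S_j$.
\end{proof}

Here is the criterion announced in the introduction.

\begin{proposition}\label{probe}
Let $\alpha\in B^+$ and $j\in\Gamma$. Then $\sigma_j$ is a left factor of $\alpha$
if and only if $[S_j,t_\alpha\cS]=0$.
\end{proposition}

One may view this as the analogue for positive braids of the fact that $w\in W$ has
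a reduced word starting with $s_j$ exactly when $w^{-1}$ makes the $j$th simple
root negative. We first deduce the theorem of Brav and Thomas from it.

\begin{theorem}\label{faithful}
If $g\in B$ and $t_g\cS\simeq\cS$, then $g=1$. In particular, $\rho$ is injective.
\end{theorem}

\begin{proof}
By Lemma \ref{fraction}, we may write $g=\alpha^{-1}\beta$ with
$\alpha,\beta\in B^+$ and $\ell(\alpha)$ as small as possible. Then no generator is
a left factor of both $\alpha$ and $\beta$, since it could be cancelled. But
$t_\alpha\cS\simeq t_\beta\cS$, so by Proposition \ref{probe} the same generators
are left factors of $\alpha$ and of $\beta$. Hence neither has any, and
$\alpha=\beta=1$.
\end{proof}

The proposition rests on the following lemma. Call $Y\in\D$ \emph{non-negative} if
$[\cS,Y]_d=0$ for all $d<0$.

\begin{lemma}\label{zero}
Let $Y$ be non-negative and let $i\in\Gamma$. Then
\begin{enumerate}
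\item $t_iY$ is non-negative;
\item $[S_i,t_iY]=0$;
\item $[S_j,Y]$ embeds in $[S_j,t_iY]$ for every $j\neq i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{twists} a), $[S_i,t_iY]_d\simeq[S_i,Y]_{d-1}$, which is zero for
$d\leq0$. For $j\neq i$, put $V=[S_j,S_i]_1$. Since $[S_j,S_i]_*$ vanishes outside
degree one, applying $[S_j,-]$ to (\ref{triangle}) gives an exact sequence
\[
[S_i,Y]_{d-1}\otimes V\to[S_j,Y]_d\to[S_j,t_iY]_d\to[S_i,Y]_d\otimes V .
\]
For $d<0$ the second and fourth terms vanish, and hence so does the third. For
$d=0$ the first term vanishes. All three claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{probe}]
The object $\cS$ is non-negative, so by Lemma \ref{zero} a), $t_\beta\cS$ is
non-negative for every $\beta\in B^+$. If $\alpha=\sigma_j\beta$ with
$\beta\in B^+$, then $[S_j,t_\alpha\cS]=0$ by Lemma \ref{zero} b).

Now suppose that $\sigma_j$ is not a left factor of $\alpha$. We show that
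$[S_j,t_\alpha\cS]\neq0$ by induction on $\ell(\alpha)$, for all $j$ at once. This
is clear for $\alpha=1$. Otherwise $\alpha=\sigma_i\beta$ with $\beta\in B^+$ and
$i\neq j$.

\medskip
\noindent{\bf Case 1} If $\sigma_j$ is not a left factor of $\beta$, then induction
and Lemma \ref{zero} c) give
\[
0\neq[S_j,t_\beta\cS]\hookrightarrow[S_j,t_\alpha\cS].
\]

\noindent{\bf Case 2} Otherwise $\alpha=\sigma_i\sigma_j\gamma$ with
$\gamma\in B^+$. Since no braid relation can bring $\sigma_j$ to the front, $i$ is
adjacent to $j$, and $\sigma_i$ is not a left factor of $\gamma$. Induction and
Lemma \ref{twists} b) give
\[
0\neq[S_i,t_\gamma\cS]\simeq[t_it_jS_i,t_it_jt_\gamma\cS]\simeq[S_j,t_\alpha\cS].
\qedhere
\]
\end{proof}

The proof of Theorem \ref{faithful} is now complete. The next two remarks relate it
to earlier work.

\begin{remark}
The maximal degree used in \cite{bt,nv} does not see every left factor. In type
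$A_3$, take $\alpha=\sigma_1^2\sigma_3=\sigma_3\sigma_1^2$. Then
$[S_1,t_\alpha\cS]_4\simeq[S_1,\cS]_2\neq0$, while
$[S_3,t_\alpha\cS]_d\simeq[S_3,\cS]_{d-1}=0$ for $d\geq4$. So the left factor
$\sigma_3$ is invisible in maximal degree, although it is detected in degree zero.
\end{remark}

\begin{remark}\label{membership}
The same argument shows, for any $\Gamma$-configuration, that $g\in B$ is positive
if and only if $t_g\cS$ is non-negative. This is the counterpart of the criterion
of Licata and Queffelec \cite{lq}. One direction was noted above. For the other,
suppose that $t_g\cS$ is non-negative, and write $g=\alpha^{-1}\beta$ with
$\alpha,\beta\in B^+$ and $\ell(\alpha)$ minimal. If $\sigma_i$ were a left factor
of $\alpha$, Lemma \ref{zero} a) and b) would give
$[S_i,t_\beta\cS]\simeq[S_i,t_\alpha t_g\cS]=0$. Then $\sigma_i$ would be a left
factor of $\beta$ as well, contradicting minimality. So $\alpha=1$.
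\end{remark}

\section{{\bf Application to stability conditions}}

For completeness we recall the consequence drawn in \cite[Section 4]{bt}. Let
$G\subset SL_2(\mathbb{C})$ be a non-trivial finite group and let $X$ be the minimal
resolution of $\mathbb{C}^2/G$. Its exceptional curves $E_i$ have an ADE dual graph
$\Gamma$, and the objects $S_i=\mathcal{O}_{E_i}(-1)[1]$ form a
$\Gamma$-configuration in the thick subcategory $\D\subset D^b(X)$ that they
generate.

Let $\mathfrak{h}^{reg}$ be the complement of the root hyperplanes in the Cartan
algebra of type $\Gamma$, so that $\pi_1(\mathfrak{h}^{reg}/W)\simeq B$. Bridgeland
\cite{klein} proved that a connected component ${\rm Stab}_0(\D)$ of the space of
stability conditions covers $\mathfrak{h}^{reg}/W$, with deck group $\rho(B)$, and
that this cover is universal if $\rho$ is injective. By Theorem \ref{faithful},
${\rm Stab}_0(\D)$ is therefore simply connected in every type ADE.

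\begin{remark}
The hypothesis that $\Gamma$ is of type ADE entered only through Lemma
\ref{fraction}. Proposition \ref{probe} holds, with the same proof, for a
configuration indexed by any finite graph without loops or multiple edges.
Cancelling common left factors then shows that $\rho$ is injective on $B^+$. For
such graphs, including the affine diagrams, a braid need not be a fraction of
positive braids, and our argument does not decide faithfulness on all of $B$.
\end{remark}

\end{document}
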